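\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title{\bf The Graver Complexity of $K_{3,m}$ via One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Berstein and Onn that the
Graver complexity of $K_{3,m}$ satisfies $g(m)\geq 17\cdot 2^{m-3}-7$ for all $m>3$.
We list $2m-1$ hexagons of $K_{3,m}$, which are dependent for dimension reasons,
and read off from one linear recurrence that every dependency among them is long.
The same computation gives the stronger estimate $g(m)=\Omega(m2^m)$.
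\vskip.2cm
\noindent
{\em keywords:} Graver basis, Graver complexity, $n$-fold integer programming,
three-way table, complete bipartite graph.
\end{abstract}

\section{Introduction}

The purpose of this article is to simplify the proof of the exponential lower bound
of Berstein and Onn \cite{BO} on the Graver complexity of $K_{3,m}$. The new proof
also gains a factor of order $m$. We first recall the definitions and the results
that explain the interest in this quantity.

For integer vectors $u,v$ of the same length, write $u\sqsubseteq v$ if each $u_i$
lies between $0$ and $v_i$, endpoints included. The {\em Graver basis} $\G(A)$ of an
integer matrix $A$ consists of the vectors that are $\sqsubseteq$-minimal among the
nonzero integer solutions of $Ax=0$, see \cite{Gra}. The {\em $n$-fold product}
of $A$ is
$$A^{(n)}\ :=\ \begin{pmatrix} I&\cdots&I\\ A&&\\ &\ddots&\\ &&A\end{pmatrix},$$
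with $n$ copies of $A$ and of the identity $I$. So a vector $z=(z^1,\dots,z^n)$ lies
in its kernel exactly when all blocks $z^l$ lie in the kernel of $A$ and their sum
is zero. Let $\type(z)$ count the nonzero blocks of $z$. The {\em Graver complexity}
$g(A)$ is the supremum of $\type(z)$ over all $n$ and all $z\in\G(A^{(n)})$, and is $0$
if there is no such $z$. It was introduced by Santos and Sturmfels \cite{SS}, who
proved the following.

\begin{proposition}
For each integer matrix $A$ we have $g(A)<\infty$.
\end{proposition}

This finiteness underlies the polynomial time algorithm of \cite{DHOW} for integer
programs with matrix $A^{(n)}$, where $A$ is fixed and $n$ varies. The case
$A=(1,1,1)^{(m)}$, the incidence matrix of $K_{3,m}$, is of special interest, because
every bounded integer program can be rewritten as an $n$-fold program over one of
these matrices \cite{DO}. Put $g(m):=g\left((1,1,1)^{(m)}\right)$.

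Berstein and Onn \cite{BO} showed that $g(m)\geq 17\cdot 2^{m-3}-7$ for $m>3$. They start
from a relation on seven circuits of $K_{3,4}$; a relation with the same coefficients
was given by Hemmecke and Nairn \cite{HN}. They then add one vertex at a time, and
show at each step that the relation keeps minimal support, coprime coefficients,
and a distinguished circuit with odd coefficient. Kudo and Takemura \cite{KT} carried
this induction over to other complete bipartite graphs. Finhold and Hemmecke \cite{FH}
generalized the inductive step and obtained $g(m)\geq 24\cdot 2^{m-3}-21$, together
with refinements that remain below $28\cdot 2^{m-3}$. We prove the following statement.

\begin{theorem}\label{Main}
Let $m>3$ and put $J:=\frac13\left(2^{m-1}+(-1)^m\right)$. Then
$$g(m)\ \geq\ (m-1)\,2^{m-2}+(m+1)\,J\ \geq\ 17\cdot 2^{m-3}-7\ .$$
In particular, $g(m)=\Omega(m2^m)$.
\end{theorem}

The proof uses only the definitions above. It has no induction from $K_{3,m}$ to
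$K_{3,m+1}$ and no starting relation to verify. Nor does it need any argument about
linear independence, parity or common divisors: a dimension count supplies a
relation, and a shortest relation has the required minimality automatically.

Two ingredients come from earlier work. Turning a minimal relation into an element
of $\G(A^{(n)})$ is the easy direction of the formula for $g(A)$ in \cite{SS}; we
prove the case we need. Our list of hexagons was obtained by extending a pattern
in the seven circuits of \cite{BO}, and reduces to them when $m=4$.

For $m=4,5,6,7,8$ the theorem gives $27,62,157,360,835$. The first value is
exact, as reported in \cite{FH}. The bounds of \cite{FH} are better than ours for
$m=5,6,7$ and weaker for all $m\geq 8$. We know of no earlier lower bound growing faster
than a constant times $2^m$. The gap to the upper bound $O(m^4 6^m)$ noted in
\cite{BO} is still exponential.

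\section{Proof}

Fix $m>3$, and put $r:=m-1$ and $A:=(1,1,1)^{(m)}$. View vectors in $\Z^{3m}$ as
$3\times m$ matrices with columns numbered $0,1,\dots,r$. The kernel of $A$ then
consists of the matrices all of whose row and column sums vanish. For distinct
$i,j,k$, the {\em hexagon} $H(i,j,k)$ is the matrix whose columns $i,j,k$ are, in this order,
$$\begin{pmatrix}1\\-1\\0\end{pmatrix},\qquad
\begin{pmatrix}0\\1\\-1\end{pmatrix},\qquad
\begin{pmatrix}-1\\0\\1\end{pmatrix},$$
and whose other columns are zero. It lies in the kernel of $A$ and is supported on a
$6$-cycle of $K_{3,m}$. Any kernel vector supported within this cycle must alternate
in sign along it with constant absolute value. Hence $\pm H(i,j,k)\in\G(A)$.

A {\em relation} on a list of hexagons $x^i$ is a nonzero integer vector $h$ with
$\sum_i h_ix^i=0$. Its {\em length} is $\sum_i|h_i|$.

\begin{proposition}\label{Reduction}
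Every list of $2m-1$ hexagons has a relation of length at most $g(m)$.
\end{proposition}

\begin{proof}
A matrix in the kernel of $A$ is determined by its entries outside the last row and
last column. So the kernel has dimension at most $2m-2$, and the given hexagons $x^i$
have a relation. Let $h$ be one of least length $n$. Form $z=(z^1,\dots,z^n)$ by
taking $|h_i|$ blocks equal to $\operatorname{sign}(h_i)x^i$ for each $i$. Then
$A^{(n)}z=0$ and $\type(z)=n$.

Suppose that $y\sqsubseteq z$ is a nonzero integer vector with $A^{(n)}y=0$. Since
$z^l\in\G(A)$, each block $y^l$ is $0$ or $z^l$. The nonzero blocks of $y$ sum to zero,
so they give a relation of length $\type(y)$. By the choice of $h$ we have
$\type(y)=n$, that is, $y=z$. Thus $z\in\G(A^{(n)})$ and $n\leq g(m)$.
\end{proof}

We now choose the hexagons. Let $T_0,\dots,T_r$ be the $m$ triples
$$(0,1,2),\quad (1,2,3),\quad\dots,\quad (r-2,r-1,r),\quad (r-1,r,1),\quad (r,0,1)\ .$$
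Thus $T_k=(k,k+1,k+2)$ modulo $m$, except that $T_{r-1}$ ends in $1$ instead of $0$.
Let $T'_k$ be $T_k$ with its last two entries exchanged. Our list $\mathcal H_m$
consists of all $H(T_k)$ and $H(T'_k)$ other than $H(T'_1)$, so it has $2m-1$ members.

\begin{example}
The list $\mathcal H_4$ has the following relation of length $27$:
\begin{multline*}
5H(0,1,2)-2H(0,2,1)+7H(1,2,3)+6H(2,3,1)\\ -H(2,1,3)+3H(3,0,1)+3H(3,1,0)\ =\ 0\ .
\end{multline*}
With the columns renumbered $1,\dots,4$ and the signs absorbed into the hexagons, this
is the starting relation of \cite{BO}. It serves here only as an illustration.
\end{example}

\begin{lemma}\label{Long}
Every relation on $\mathcal H_m$ has length at least $(m-1)2^{m-2}+(m+1)J$.
\end{lemma}

\begin{proof}
Write the relation as $\sum_{k=0}^r\left(p_kH(T_k)+q_kH(T'_k)\right)=0$ with $q_1=0$,
and put $s_k:=p_k+q_k$. Column $v$ of this sum is $(a-c,\,b-a,\,c-b)^{\top}$, where
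$a,b,c$ are the total coefficients of the triples having $v$ in first, second and
third place. Hence $a=b=c$. For column $0$ and for columns $2,\dots,r$ this reads
\begin{align}
s_0&=p_r=q_r\ ,\label{Zero}\\
s_v&=p_{v-1}+q_{v-2}=q_{v-1}+p_{v-2}\ ,\qquad v=2,\dots,r\ .\label{Rest}
\end{align}
Subtracting the two expressions for $s_v$ in \eqref{Rest} shows that $p_k-q_k$ is the
same for $k=0,\dots,r-1$. Since $q_1=0$, we get
\begin{equation}\label{Difference}
p_k-q_k\ =\ s_1\ ,\qquad k=0,\dots,r-1\ .
\end{equation}
Adding them instead gives the recurrence $2s_v=s_{v-1}+s_{v-2}$, that is,
$s_{v-1}-s_{v-2}=-2(s_v-s_{v-1})$. So, for the integer $t:=(-1)^{r-1}(s_r-s_{r-1})$,
$$s_v-s_{v-1}\ =\ (-1)^{v-1}\,2^{r-v}\,t\ ,\qquad v=1,\dots,r\ .$$
Summing over $v$ yields $s_r-s_0=\frac13\left(2^r-(-1)^r\right)t=Jt$. But $s_r=2s_0$ by
\eqref{Zero}, and therefore
$$s_0=Jt\ ,\qquad s_1=(2^{r-1}+J)\,t\ ,\qquad s_r=2Jt\ .$$
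If $t$ were $0$, then all $s_k$ would vanish, and by \eqref{Zero} and \eqref{Difference}
so would all $p_k$ and $q_k$. Hence $|t|\geq1$, and by \eqref{Difference} the length is
at least
$$\sum_{k=0}^{r-1}|p_k-q_k|+|p_r+q_r|\ =\ r|s_1|+|s_r|\ \geq\ r(2^{r-1}+J)+2J\ .$$
Since $r=m-1$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Proposition \ref{Reduction} applied to $\mathcal H_m$ and Lemma \ref{Long} give the first
inequality. For $m=4$ and $m=5$ the second inequality reads $27\geq27$ and $62\geq61$.
For $m\geq6$, using $J\geq\frac13(2^{m-1}-1)\geq2^{m-3}$, we have
$$(m-1)2^{m-2}+(m+1)J\ \geq\ (3m-1)\,2^{m-3}\ \geq\ 17\cdot2^{m-3}\ .$$
This also shows that $g(m)=\Omega(m2^m)$.
\end{proof}

\section{Example}

To illustrate the computation, take $m=5$, so that $J=5$, and take $t=1$. The sequence
$s_k$ starts at $5$ and moves by $8,-4,2,-1$. Equations \eqref{Zero} and
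\eqref{Difference} then determine the coefficients:
$$
\begin{array}{c|ccccc}
T_k&(0,1,2)&(1,2,3)&(2,3,4)&(3,4,1)&(4,0,1)\\ \hline
s_k&5&13&9&11&10\\
p_k&9&13&11&12&5\\
q_k&-4&0&-2&-1&5
\end{array}
$$
Each of $0,1,2,3,4$ has the same total coefficient in all three places, namely
$5,13,9,11,10$ respectively, so this is a relation on $\mathcal H_5$. Its length is $62$,
which is least possible by Lemma \ref{Long}. Stacking its signed hexagons as in the proof
of Proposition \ref{Reduction} gives a $3\times5\times62$ table in the Graver basis
of $\left((1,1,1)^{(5)}\right)^{(62)}$ with no zero layer.

\begin{thebibliography}{9}

\bibitem{BO}
Y.~Berstein and S.~Onn, The Graver complexity of integer programming,
{\em Ann. Comb.} 13 (2009), 289--296.

\bibitem{DHOW}
J.~A.~De~Loera, R.~Hemmecke, S.~Onn and R.~Weismantel, $N$-fold integer programming,
{\em Discrete Optim.} 5 (2008), 231--241.

\bibitem{DO}
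J.~A.~De~Loera and S.~Onn, All linear and integer programs are slim 3-way transportation
programs, {\em SIAM J. Optim.} 17 (2006), 806--821.

\bibitem{FH}
E.~Finhold and R.~Hemmecke, Lower bounds on the Graver complexity of $M$-fold matrices,
{\em Ann. Comb.} 20 (2016), 73--85.

\bibitem{Gra}
J.~E.~Graver, On the foundations of linear and integer linear programming I,
{\em Math. Programming} 9 (1975), 207--226.

\bibitem{HN}
R.~Hemmecke and K.~A.~Nairn, On the Gr\"obner complexity of matrices,
{\em J. Pure Appl. Algebra} 213 (2009), 1558--1563.

\bibitem{KT}
T.~Kudo and A.~Takemura, A lower bound for the Graver complexity of the incidence matrix
of a complete bipartite graph, arXiv:1102.4674 (2011).

\bibitem{SS}
F.~Santos and B.~Sturmfels, Higher Lawrence configurations,
{\em J. Combin. Theory Ser. A} 103 (2003), 151--164.

\end{thebibliography}

\end{document}
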